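\documentclass[12pt]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amsfonts,amsthm,amssymb}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\bof}{\mathbf{f}}
\newcommand{\bog}{\mathbf{g}}
\newcommand{\boh}{\mathbf{h}}
\newcommand{\re}{\operatorname{Re}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\begin{document}

\begin{abstract}
Gr\"ochenig and Lyubarskii proved that the vector of the first $n+1$
Hermite functions generates a Gabor superframe over a lattice
$\Lambda\subset\bR^2$ exactly when the area $s(\Lambda)$ is less than
$1/(n+1)$. We give a short, self-contained proof. By completing a square,
we write the sampling matrix of an arbitrary lattice as a block Toeplitz
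matrix between two Gaussian weights. The sign of $1-(n+1)s(\Lambda)$
decides whether the weights decay or grow, and both halves of the theorem
follow. The remaining tools are Fourier series and the Wronskian test for
linear independence.
\end{abstract}

\title{Hermite Superframes by Completing the Square}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

For $z=(x,\xi)\in\bR^2$ let $\pi_z f(t)=e^{2\pi i\xi t}f(t-x)$. We let
these time-frequency shifts act on each component of a function in
$L^2(\bR,\bC^N)$, a Hilbert space with inner product
$\langle\bof,\bog\rangle=\sum_j\langle f_j,g_j\rangle$. A window $\bog$ in
this space and a lattice $\Lambda\subset\bR^2$ determine the system
$\cG(\bog,\Lambda)=\{\pi_\lambda\bog:\lambda\in\Lambda\}$. It is a
\emph{vector-valued Gabor frame}, or \emph{superframe}, if for some $A,B>0$
\begin{equation}\label{frame}
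A\|\bof\|^2\le\sum_{\lambda\in\Lambda}
|\langle\bof,\pi_\lambda\bog\rangle|^2\le B\|\bof\|^2
\qquad\text{for all }\bof\in L^2(\bR,\bC^N).
\end{equation}
Superframes go back to Balan's work on multiplexing, where $N$ signals are
to be stored in one sequence of coefficients \cite{balan}.

We are concerned with the $L^2$-normalized Hermite functions
$H_j(t)=c_je^{\pi t^2}\frac{d^j}{dt^j}e^{-2\pi t^2}$. The only property we
need is that $H_j$ is $e^{-\pi t^2}$ times a polynomial of degree $j$.
Throughout, $n\ge0$ and $N=n+1$, and $s(\Lambda)$ is the area of a
fundamental domain of $\Lambda$.

For the Gaussian $H_0$, the frame property is equivalent to $s(\Lambda)<1$
by the work of Lyubarskii, Seip and Wallst\'en \cite{lyu,seip,sw}. F\"uhr
\cite{fuehr} obtained a quantitative sufficient condition for the vector
$(H_0,\dots,H_n)$, and the sharp answer is due to Gr\"ochenig and
Lyubarskii.

\begin{thm}[\cite{gl}]\label{main}
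Let $\Lambda\subset\bR^2$ be a lattice and $\boh=(H_0,\dots,H_n)$. The
system $\cG(\boh,\Lambda)$ is a frame for $L^2(\bR,\bC^{n+1})$ if and only
if
\[
s(\Lambda)<\frac1{n+1}.
\]
\end{thm}

They also noted the following scalar consequence.

\begin{prop}[\cite{gl}]\label{scalar}
Every nonzero $h\in\operatorname{span}\{H_0,\dots,H_n\}$ generates a Gabor
frame for $L^2(\bR)$ over every lattice with $s(\Lambda)<1/(n+1)$.
\end{prop}

We know of two earlier proofs of Theorem~\ref{main}, and both pass through
Gabor duality and the Fock space. In \cite{gl}, the Wexler--Raz relations
and the Bargmann transform lead to an interpolation problem on the adjoint
lattice, which is settled with sharp growth estimates for the Weierstrass
$\sigma$-function. Abreu \cite{abreu} uses the Janssen--Ron--Shen duality
principle and then invokes the theorem of Brekke and Seip \cite{bs} on
multiple interpolation. Janssen's short proof \cite{janssen} for $n=0$ is
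also based on the Wexler--Raz relations.

The purpose of this article is to give a direct proof. It rests on the
identity
\begin{equation}\label{square}
(sk-l)^2=\frac sN\,(k-Nl)^2+(1-Ns)\Big(l^2-\frac sN\,k^2\Big).
\end{equation}
A routine reduction turns \eqref{frame} into a question about a matrix
whose entries are polynomials times $e^{-\tau(sk-l)^2}$, where
$s=s(\Lambda)$. By \eqref{square}, this matrix differs only by Gaussian
weights from a block Toeplitz matrix $T$ with entries depending on $k-Nl$.
The symbol of $T$ is an $N\times N$ Wronskian matrix, and all we need to
know is that it is invertible somewhere and singular somewhere. The first
fact gives a crude estimate with an exponential loss, which the weights
absorb when $Ns<1$. The second gives an exponential null vector, which the
weights turn into a bounded one when $Ns\ge1$.

Thus we use no duality theory, no Fock space, no dual window, and no
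estimate for the growth or the number of zeros of an entire function. The
density theorem and the Balian--Low theorem are not needed either.

Several ingredients are borrowed. The reduction to a sampling problem is
the usual symplectic covariance \cite[Ch.~9]{book} followed by the
fiberization of Ron and Shen \cite{rs}; see also \cite{grs}. The symbol of
$T$ is essentially a Zak transform matrix at critical density, as in
\cite{zz}, and we find its singular point by the familiar quasi-periodicity
argument. Identity \eqref{square} is a relative of Bluestein's device
\cite{bluestein} for writing a discrete Fourier transform as a convolution.

The closest recent work concerns scalar polynomial-Gaussian windows.
Derivatives of theta functions are used in \cite{lst} for lattices of
rational area. Faulhuber and Petersen \cite{fp} and Lemvig \cite{lemvig}
form Wronskians of translates of a hypothetical null function, count their
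zeros, and appeal to a frame criterion from \cite{grs}. Ulanovskii and
Zlotnikov \cite{uz} construct bounded null vectors for rectangular lattices
of area $1/(n+1)$ by a parity argument. What is new here, to our knowledge,
is the use of \eqref{square} to reduce every density to the critical one.

Section~2 states the sampling problem, Section~3 treats the matrix $T$, and
Section~4 proves Theorem~\ref{main} and Proposition~\ref{scalar}. The two
standard reductions of Section~2 are verified in the Appendix.

\section{Superframes and Sampling}

Let $\cP$ be the space of complex polynomials of degree at most $n$, with
the norm $\|\sum c_jt^j\|=(\sum|c_j|^2)^{1/2}$. The indices $k,l,m$ run
over $\bZ$. The letter $C$ denotes constants that may change from line to
line.

\subsection{Normalizing the lattice}
For $\tau\in\bC$ with $\re\tau>0$, let $\bog_\tau$ be the window with
components $(-t)^je^{-\bar\tau t^2}$, $j=0,\dots,n$. The sign and the
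conjugation only serve to simplify later formulas.

\begin{lemma}\label{normal}
Let $\Lambda$ be a lattice and $s=s(\Lambda)$. There is a $\tau$ with
$\re\tau>0$ such that $\cG(\boh,\Lambda)$ is a frame if and only if
$\cG(\bog_\tau,s\bZ\times\bZ)$ is a frame.
\end{lemma}

\subsection{The sampling inequality}
Fix $s>0$ and $\tau$ with $\re\tau>0$. For a bounded sequence $p=(p_l)$ in
$\cP$ put
\[
F_p(t)=\sum_l p_l(t-l)\,e^{-\tau(t-l)^2},\qquad t\in\bR .
\]
The decay of the Gaussian gives
\begin{equation}\label{upper}
|F_p(t)|\le C\sum_l e^{-|t-l|}\,\|p_l\| .
\end{equation}
The matrix $(e^{-|t-l|})_{t\in x+s\bZ,\;l\in\bZ}$ has row and column sums
bounded independently of $x\in\bR$. By Schur's test, this matrix and its
transpose are bounded on $\ell^2$, uniformly in $x$. In particular,
\begin{equation}\label{bessel}
\sum_{t\in x+s\bZ}|F_p(t)|^2\le B\sum_l\|p_l\|^2
\end{equation}
with $B$ independent of $x$ and $p$.

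\begin{prop}\label{fiber}
The system $\cG(\bog_\tau,s\bZ\times\bZ)$ is a frame if and only if there
is an $A>0$ such that
\begin{equation}\label{sampling}
A\sum_l\|p_l\|^2\le\sum_{t\in x+s\bZ}|F_p(t)|^2
\qquad\text{for all }x\in\bR,\ p\in\ell^2(\bZ,\cP).
\end{equation}
\end{prop}

\section{Toeplitz Methods: a Wronskian Symbol}

In this section $a$ is any complex number with $\re a>0$.

\subsection{The symbol}
For $z\in\bC$ define a linear map $M(z):\cP\to\bC^N$ by
\[
\big(M(z)R\big)_r=\sum_{m\equiv r\ (\mathrm{mod}\ N)}R(m)\,e^{-am^2+mz},
\qquad r=0,\dots,n .
\]
Its matrix in the basis of monomials is $(\theta_r^{(j)}(z))_{r,j=0}^n$,
where
\[
\theta_r(z)=\sum_{m\equiv r\ (\mathrm{mod}\ N)}e^{-am^2+mz}.
\]
So $W(z)=\det M(z)$ is the Wronskian of the entire functions
$\theta_0,\dots,\theta_n$. We use the classical fact that the Wronskian of
linearly independent entire functions is not identically zero; see, e.g.,
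\cite{bd}.

\begin{lemma}\label{wronskian}
There is a vertical line $\re z=\rho$ on which $W$ has no zeros, and there
is a point $z_0\in\bC$ with $W(z_0)=0$.
\end{lemma}

\begin{proof}
On the imaginary axis the $\theta_r$ are nonzero Fourier series with
disjoint sets of frequencies, so they are linearly independent. Hence
$W\not\equiv0$, its zeros are countable, and some vertical line misses
them.

Clearly $W(z+2\pi i)=W(z)$. Shifting $m$ by $N$ gives
$\theta_r(z+2aN)=e^{Nz+aN^2}\theta_r(z)$. By Leibniz' rule, multiplying $N$
functions by a common factor $\phi$ multiplies their Wronskian by $\phi^N$,
so $W(z+2aN)=e^{N^2z+aN^3}W(z)$. If $W$ had no zeros, then $w=W'/W$ would
be entire, with
\[
w(z+2\pi i)=w(z),\qquad w(z+2aN)=w(z)+N^2 .
\]
By the first relation, $\int_0^{2\pi}w(z+iy)\,dy$ has derivative zero and
so is independent of $z$. By the second, it increases by $2\pi N^2$ when
$2aN$ is added to $z$. This is a contradiction.
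\end{proof}

\subsection{The Toeplitz matrix}
For a sequence $Q=(Q_l)$ in $\cP$ we write
\[
(TQ)_k=\sum_l Q_l(k-Nl)\,e^{-a(k-Nl)^2}
\]
whenever these series converge absolutely.

\begin{prop}\label{toeplitz}
Let $\rho$ and $z_0$ be as in Lemma~\ref{wronskian}.

{\rm(i)} There is a constant $C$ such that every $Q$ with
$\sum_le^{N\rho l}\|Q_l\|<\infty$ satisfies
\[
\|Q_0\|\le C\sum_k e^{\rho k}\,|(TQ)_k| .
\]

{\rm(ii)} There is a nonzero $R\in\cP$ such that $Q_l=e^{-Nlz_0}R$
satisfies $TQ=0$.
\end{prop}

\begin{proof}
(i) For $\re z=\rho$ let $\widehat Q(z)=\sum_le^{Nlz}Q_l\in\cP$.
Substituting $k=m+Nl$ in an absolutely convergent double series, we get
\[
\sum_{k\equiv r\ (\mathrm{mod}\ N)}e^{kz}\,(TQ)_k
=\big(M(z)\widehat Q(z)\big)_r,\qquad r=0,\dots,n .
\]
On the line $\re z=\rho$ the inverse $M(z)^{-1}$ is continuous and
periodic, hence bounded. So
$\|\widehat Q(z)\|\le C\sum_ke^{\rho k}|(TQ)_k|$ on that line, and the
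claim follows from
$Q_0=\frac1{2\pi}\int_0^{2\pi}\widehat Q(\rho+iy)\,dy$.

(ii) Choose $R\neq0$ with $M(z_0)R=0$. Then for every $k$
\[
(TQ)_k=e^{-kz_0}\sum_{m\equiv k\ (\mathrm{mod}\ N)}R(m)\,e^{-am^2+mz_0}=0 .
\qedhere
\]
\end{proof}

\section{Frames with Hermite Windows}

\subsection{Superframes}
Let $s=s(\Lambda)$, take $\tau$ from Lemma~\ref{normal}, and set
\[
\delta=1-Ns,\qquad a=\tau s/N .
\]
We use Section~3 with this value of $a$. The next lemma is \eqref{square}
with a shift $x$ and the polynomial factors included.

\begin{lemma}\label{key}
Let $x\in\bR$, let $p$ be a bounded sequence in $\cP$, and define
$Q_l\in\cP$ by
\begin{equation}\label{Q}
Q_l(u)=e^{-\delta\tau l^2+2\tau xl}\,p_l(x+su-\delta l).
\end{equation}
Then
\begin{equation}\label{TQ}
(TQ)_k=e^{-\delta ak^2+2\tau xsk+\tau x^2}\,F_p(x+sk),\qquad k\in\bZ .
\end{equation}
\end{lemma}

\begin{proof}
The two series agree term by term. Indeed,
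$x+s(k-Nl)-\delta l=x+sk-l$, and since $aN=\tau s$, the $l$-th term on
either side equals
\[
p_l(x+sk-l)\,\exp\big(-ak^2+2\tau skl-\tau l^2+2\tau xl\big).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
By Lemma~\ref{normal} and Proposition~\ref{fiber}, we have to show that
\eqref{sampling} holds for some $A>0$ exactly when $\delta>0$.

\smallskip
\noindent\emph{Sufficiency.} Let $\delta>0$, $p\in\ell^2(\bZ,\cP)$ and
$0\le x\le s$. The constants below do not depend on $p$ or $x$. The
sequence \eqref{Q} satisfies
\[
\|Q_l\|\le C(1+|l|)^n\,e^{(-\delta l^2+2s|l|)\re\tau}\,\|p_l\| ,
\]
so Proposition~\ref{toeplitz}(i) applies to it. Since
$p_0(t)=Q_0((t-x)/s)$, we have $\|p_0\|\le C\|Q_0\|$. Since
$\delta\re a>0$, the weight in \eqref{TQ} dominates any exponential loss:
\[
e^{\rho k}\,\big|e^{-\delta ak^2+2\tau xsk+\tau x^2}\big|\le Ce^{-|x+sk|}.
\]
Together these give
\[
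\|p_0\|\le C\sum_{t\in x+s\bZ}e^{-|t|}\,|F_p(t)| .
\]
The right-hand side depends only on $x$ modulo $s$, so this holds for all
$x\in\bR$. Apply it to the shifted sequence $(p_{m+l})_m$, whose function
is $F_p(\cdot+l)$, with $x-l$ in place of $x$. We obtain the counterpart of
\eqref{upper},
\[
\|p_l\|\le C\sum_{t\in x+s\bZ}e^{-|t-l|}\,|F_p(t)|,\qquad l\in\bZ ,
\]
and Schur's test yields \eqref{sampling}.

\smallskip
\noindent\emph{Necessity.} Let $\delta\le0$. Take $z_0$ and $R$ from
Proposition~\ref{toeplitz}(ii), and choose $x\in\bR$ with
$\re(2\tau x+Nz_0)=0$. Solving \eqref{Q} for $p_l$ with $Q_l=e^{-Nlz_0}R$
gives
\[
p_l(t)=e^{\delta\tau l^2-(2\tau x+Nz_0)l}\,
R\Big(\frac{t-x+\delta l}{s}\Big),
\qquad
0<\|p_l\|\le C(1+|\delta l|)^n\,e^{\delta l^2\re\tau}.
\]
Thus $p$ is nonzero, and it is bounded both for $\delta=0$ and for
$\delta<0$. By \eqref{TQ}, $F_p$ vanishes on $x+s\bZ$.

It remains to see that a bounded null vector rules out \eqref{sampling}.
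For a positive integer $L$, let $p^L$ be the truncation of $p$ to
$|l|\le L$. For $t\in x+s\bZ$ we have $F_{p^L}(t)=-F_{p-p^L}(t)$. Applying
\eqref{upper} to $p^L$ when $|t|\ge L$, and to $p-p^L$ when $|t|<L$, we
find
\[
|F_{p^L}(t)|\le Ce^{-||t|-L|},\qquad t\in x+s\bZ ,
\]
with $C$ independent of $L$. Hence $\sum_{t\in x+s\bZ}|F_{p^L}(t)|^2$ stays
bounded as $L\to\infty$. If \eqref{sampling} held, applying it to $p^L$
would give $p\in\ell^2(\bZ,\cP)$. Applying it to $p$ would then give $p=0$,
a contradiction.
\end{proof}

\subsection{Scalar frames}

\begin{proof}[Proof of Proposition~\ref{scalar}]
Write $h=\sum_{j=0}^nb_jH_j$. For $f\in L^2(\bR)$ put
$\bof=(\bar b_0f,\dots,\bar b_nf)$. Then
$\langle\bof,\pi_\lambda\boh\rangle=\langle f,\pi_\lambda h\rangle$ and
$\|\bof\|=\|h\|\,\|f\|$, so the claim follows from Theorem~\ref{main}.
\end{proof}

\section{Appendix}

For completeness we verify the two standard statements of Section~2.

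\begin{proof}[Proof of Lemma~\ref{normal}]
Write $\Lambda=D\bZ^2$ with $\det D=s$. The matrix
$S=\operatorname{diag}(s,1)D^{-1}\in SL(2,\bR)$ maps $\Lambda$ onto
$s\bZ\times\bZ$. Like every element of $SL(2,\bR)$, it is a product of
matrices of the form
\[
E_b=\begin{pmatrix}1&0\\ b&1\end{pmatrix},\qquad
J=\begin{pmatrix}0&1\\ -1&0\end{pmatrix},
\]
because the lower shears $E_b$ and the upper shears $JE_bJ^3$ generate that
group. The unitary operators $U_bf(t)=e^{\pi ibt^2}f(t)$ and
$\cF f(\omega)=\int f(t)e^{-2\pi i\omega t}\,dt$ satisfy, for $z=(x,\xi)$,
\[
U_b\pi_z=e^{-\pi ibx^2}\pi_{E_bz}U_b,\qquad
\cF\pi_z=e^{2\pi ix\xi}\pi_{Jz}\cF .
\]
For $\re c>0$ they map the space $V_c=\{R(t)e^{-ct^2}:R\in\cP\}$ onto
$V_{c-\pi ib}$ and $V_{\pi^2/c}$, respectively, and the new parameter again
has positive real part.

By composition we obtain a unitary operator $U$ and a $\tau$ with
$\re\tau>0$ such that $UV_\pi=V_{\bar\tau}$ and $U\pi_z$ is a unimodular
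multiple of $\pi_{Sz}U$. The components of $U\boh$ and of $\bog_\tau$ are
two bases of $V_{\bar\tau}$, so $U\boh=K\bog_\tau$ for an invertible
$N\times N$ matrix $K$. Therefore
\[
|\langle\bof,\pi_\lambda\boh\rangle|
=|\langle K^*U\bof,\pi_{S\lambda}\bog_\tau\rangle| .
\]
Since $K^*U$ is an isomorphism of $L^2(\bR,\bC^N)$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{fiber}]
Let $I$ be an interval of length one. With $\bof\in L^2(\bR,\bC^N)$
associate the polynomials $p^x_l(t)=\sum_{j=0}^nf_j(l-x)\,t^j$, $x\in I$.
Then $\|\bof\|^2=\int_I\sum_l\|p_l^x\|^2\,dx$. Substituting $y=l-x$ with
$l\in\bZ$ and $x\in I$, we get
\begin{align*}
\langle\bof,\pi_{(sk,m)}\bog_\tau\rangle
&=\int_\bR\sum_{j=0}^nf_j(y)\,(sk-y)^je^{-\tau(sk-y)^2}e^{-2\pi imy}\,dy\\
&=\int_IF_{p^x}(x+sk)\,e^{2\pi imx}\,dx .
\end{align*}
By \eqref{bessel}, the function $x\mapsto F_{p^x}(x+sk)$ is in $L^2(I)$,
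and Parseval's identity gives
\[
\sum_{k,m}|\langle\bof,\pi_{(sk,m)}\bog_\tau\rangle|^2
=\int_I\sum_k|F_{p^x}(x+sk)|^2\,dx .
\]
So \eqref{bessel} implies the upper bound in \eqref{frame}, and
\eqref{sampling} implies the lower one.

Conversely, assume \eqref{frame}. Fix $x_0\in\bR$ and a finitely supported
$p$, and take $I=[x_0,x_0+1)$. For $0<\varepsilon<1$ choose $\bof$ so that
$p^x=p$ for $x\in[x_0,x_0+\varepsilon)$ and $p^x=0$ on the rest of $I$.
Then
\[
A\sum_l\|p_l\|^2\le\frac1\varepsilon\int_{x_0}^{x_0+\varepsilon}
\sum_k|F_p(x+sk)|^2\,dx .
\]
The integrand is continuous, so $\varepsilon\to0$ gives \eqref{sampling} at
$x_0$. By \eqref{bessel} and density, it extends to all
$p\in\ell^2(\bZ,\cP)$.
\end{proof}

\end{document}
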